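# PSEUDO–MEASURES AND THE ONE–SIDED FAREY RECURSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Marcolli proved that a group–valued function on primitive (Farey) segments satisfying the two–term and three–term relations extends uniquely to a pseudo–measure on all pairs of cusps. This note gives a proof consisting of one recursion and a one–line identity. It compares no chains, reduces no loops, and distinguishes no cases. Commutative and non–commutative groups are treated together. The classification of modular pseudo–measures and the correspondence with reciprocity functions are then deduced.

## 0. Introduction

Since [Ma1], computations with modular symbols have rested on two facts: unimodular symbols generate all symbols, and the relations among them follow from those of lengths two and three.

In [MaMar], Manin and Marcolli put both facts into one statement: *every pre–measure extends uniquely to a pseudo–measure.* This is their Theorem 1.8 and, for non–commutative groups, their Theorem 4.3. We take it as the main theorem of that paper, since Theorems 1.11, 2.3 and 4.7 are derived from it. Their proof, whose plan is used again in [Ma2], sums the pre–measure along a chain of primitive segments. Independence of the chain is established by contracting loops, using four kinds of moves and an induction with four cases.

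Other routes are known. The commutative statement follows from the decomposition $PSL(2,\mathbf Z)=\mathbf Z_2*\mathbf Z_3$, as in [Wi], sec. 3, but that decomposition then carries the difficulty. The general statement amounts to the simple connectivity of the Farey complex, cf. the introduction to [ChP], and [Hu] for other rings.

The simplest self–contained argument known to us is the standard descent on denominators or on a similar height; for a recent instance see [BKR], Lemma 5.1. To obtain the extension theorem from it, one has to do the following.

(i) Connect any two cusps by a chain, and reduce the problem to loops.

(ii) Show that a cusp has just two neighbours which are not higher than itself, and that these two are adjacent.

(iii) Remove a highest vertex from a loop, by cancelling a backtrack in one case and by crossing a triangle in the other.

(iv) Treat separately the lowest cusps, for which (ii) fails.

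The proof below keeps half of (ii): each rational $\alpha$ is given *one* lower neighbour $\alpha'$, always on the same side. Chains, loops, and steps (iii) and (iv) disappear. The reason is that all neighbours $\alpha_0,\alpha_1,\dots$ of $\alpha$ on that side satisfy $(\alpha_{k+1})'=\alpha_k$. A primitive of the pre–measure, defined by recursion along $\alpha\mapsto\alpha'$, therefore has the correct increment on every primitive segment. The only outside input is the solution of a linear Diophantine equation.

The ingredients are not new. Up to reflection, $\alpha\mapsto\alpha'$ is the step of the *minimal partitions* of Hilgert, Mayer and Movasati ([HMM], sec. 2). They credit it to Mühlenbruch (cf. [Mü], sec. 2.2) and point to a related operator in [ChZ]. The closest earlier argument is [HMM], Proposition 2.6. It uses the same arithmetic progression as we do, and reduces a monotone chain to the minimal one by deleting mediants. Integration along a spanning tree is also a standard device. What we add is the computation (1.6), which makes any reduction of chains unnecessary.

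Section 1 contains this proof and the application to reciprocity functions. Section 2 treats modular pseudo–measures. The one remaining theorem of [MaMar], the Lévy–Mellin identity (Theorem 3.4 there), is independent of the extension theorem and already has a very short proof. We include it in section 3 for completeness and claim no simplification for it.

## 1. Pseudo–measures: the extension theorem

**1.1. Conventions.** A *cusp* is a point of $\mathbf P^1(\mathbf Q)$. We always write it as $a/b$ in lowest terms with $b>0$, or as $\infty=1/0$.

An ordered pair of cusps $(a/b,\,c/d)$ is a *primitive segment* if $bc-ad=\pm1$. A *triangle* is a triple of cusps any two of which form a primitive segment. We write
$$
\frac ab\to\frac cd\qquad\text{if}\qquad bc-ad=1,
$$
and call such a pair an *arrow*. Every primitive segment is an arrow or a reversed arrow. No arrow starts at $\infty$, since this would require $d=-1$.

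**1.2. Definition ([MaMar]).** *Let $U$ be any group. A pseudo–measure is a function $(\alpha,\beta)\mapsto J_\alpha^\beta\in U$ on all pairs of cusps such that*
$$
J_\alpha^\alpha=1,\qquad J_\beta^\alpha J_\alpha^\beta=1,\qquad J_\gamma^\alpha J_\beta^\gamma J_\alpha^\beta=1 . \tag{1.1}
$$
*A pre–measure is a function $j$, defined only on primitive segments, which satisfies these relations whenever their terms are defined. Equivalently,*
$$
j_\beta^\alpha=(j_\alpha^\beta)^{-1},\qquad j_\beta^\gamma\, j_\alpha^\beta=j_\alpha^\gamma \tag{1.2}
$$
*for all primitive segments $(\alpha,\beta)$ and all triangles $(\alpha,\beta,\gamma)$, respectively.*

For a commutative group $W$ we use additive notation and write $\mu(\alpha,\beta)$ instead of $J_\alpha^\beta$.

**1.3. Theorem ([MaMar], Theorems 1.8 and 4.3).** *Every pre–measure $j$ is the restriction of exactly one pseudo–measure.*

**Proof.** Let $\alpha=a/b\ne\infty$. Since $a$ and $b$ are coprime, the integer solutions $(c,d)$ of $bc-ad=1$ form one arithmetic progression with difference $(a,b)$. Take the solution with $0\le d<b$. The arrows starting at $\alpha$ then end precisely at the cusps
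$$
\alpha_k:=\frac{c+ka}{d+kb},\qquad k\ge0 . \tag{1.3}
$$
(These fractions are written as in 1.1, because $d=0$ forces $b=c=1$.) Put $\alpha':=\alpha_0$. It is the only one of them whose denominator is smaller than that of $\alpha$.

The denominator of $\alpha_k$ is smaller than that of $\alpha_{k+1}$. Moreover, $\alpha_{k+1}\to\alpha_k$, because
$$
(d+kb+b)(c+ka)-(c+ka+a)(d+kb)=bc-ad=1 .
$$
Hence $(\alpha,\alpha_{k+1},\alpha_k)$ is a triangle, and
$$
(\alpha_{k+1})'=\alpha_k . \tag{1.4}
$$

Define $F:\mathbf P^1(\mathbf Q)\to U$ by recursion on the denominator:
$$
F(\infty):=1,\qquad F(\alpha):=F(\alpha')\,j_\alpha^{\alpha'} . \tag{1.5}
$$
From (1.4), (1.5) and (1.2) we get
$$
F(\alpha_{k+1})\,j_\alpha^{\alpha_{k+1}}
=F(\alpha_k)\,j_{\alpha_{k+1}}^{\alpha_k}\,j_\alpha^{\alpha_{k+1}}
=F(\alpha_k)\,j_\alpha^{\alpha_k}. \tag{1.6}
$$
Thus $F(\alpha_k)\,j_\alpha^{\alpha_k}$ does not depend on $k$, and for $k=0$ it equals $F(\alpha)$. Therefore the function
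$$
J_\alpha^\beta:=F(\beta)^{-1}F(\alpha),
$$
which evidently satisfies (1.1), agrees with $j$ on every arrow. Taking inverses, we see that it agrees with $j$ on reversed arrows as well.

If $K$ is any pseudo–measure agreeing with $j$ on arrows, then $\alpha\mapsto K_\alpha^\infty$ satisfies the recursion (1.5). Hence it equals $F$, and $K_\alpha^\beta=(K_\beta^\infty)^{-1}K_\alpha^\infty=J_\alpha^\beta$. ∎

**1.4. Remarks.** (a) The *mediant* of an arrow $a/b\to c/d$ is the cusp $(a+c)/(b+d)$. Thus $\alpha_{k+1}$ is the mediant of $\alpha\to\alpha_k$. The three–term relation entered the proof only in (1.6), so we have also proved the following. *Let $j$ be defined on arrows only, and suppose that*
$$
j_\gamma^\beta\,j_\alpha^\gamma=j_\alpha^\beta\qquad\text{for every arrow }\alpha\to\beta\text{ with mediant }\gamma. \tag{1.7}
$$
*Then $j$ extends uniquely to a pseudo–measure.*

(b) The Farey complex is built from the cusps, primitive segments and triangles of 1.1. Its simple connectivity was not used above, and it follows from the proof. Join each cusp to $\infty$ by the path $\alpha,\alpha',\alpha'',\dots$ Let $U$ be the fundamental group at $\infty$, with paths composed from right to left. Closing up the edge $(\alpha,\beta)$ by these paths gives an element $j_\alpha^\beta\in U$. These elements generate $U$ and form a pre–measure. Since $j_\alpha^{\alpha'}=1$, we have $F\equiv1$, hence $j\equiv1$.

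**1.5. Reciprocity functions.** Let $W$ be a commutative group. A *reciprocity function* is a $W$–valued function on pairs of coprime positive integers such that
$$
R(p,p+q)+R(p+q,q)=R(p,q). \tag{1.8}
$$

We need two facts about arrows $a/p\to b/q$ with finite ends.

First, for given coprime $p,q\ge1$, such arrows exist and form one orbit under integer shifts. This is again the description of the solutions of $pb-aq=1$.

Second, a fraction with denominator $r$ lying strictly between the ends has $r\ge p+q$, because $\frac1{pq}\ge\frac1{pr}+\frac1{qr}$. In particular, each such arrow lies in exactly one interval $[n,n+1]$ with $n\in\mathbf Z$.

**1.6. Theorem ([MaMar], Theorem 1.11).** *Let $R_n$, $n\in\mathbf Z$, be reciprocity functions, and let $\omega\in W$. There is a unique pseudo–measure $\mu$ such that $\mu(\infty,0)=\omega$ and*
$$
\mu\Big(\frac ap,\frac bq\Big)=R_n(p,q)\qquad\text{for all arrows }\ \frac ap\to\frac bq\ \text{ in }[n,n+1]. \tag{1.9}
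$$
*It determines $\omega$ and all the $R_n$.*

**Proof.** Formula (1.9) prescribes $\mu$ on the arrows with finite ends, and for them (1.7) is (1.8). The remaining arrows are $n\to\infty$, with mediant $n+1$. For them (1.7) reads
$$
\mu(n,\infty)=R_n(1,1)+\mu(n+1,\infty),\qquad n\in\mathbf Z .
$$
This system has exactly one solution with $\mu(0,\infty)=-\omega$. Now apply 1.4(a). The last assertion follows from the first fact in 1.5. ∎

## 2. Modular pseudo–measures

**2.1. Notation.** Let $SL(2,\mathbf Z)$ act on $U$ from the left by automorphisms, and let $U_+$ be the subgroup fixed by $-\mathrm{id}$. A pseudo–measure is *modular* if $J_{g\alpha}^{g\beta}=g[J_\alpha^\beta]$ for all $g\in SL(2,\mathbf Z)$ and all cusps $\alpha,\beta$. Put
$$
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \tau=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
$$
Then $\sigma$ interchanges $\infty$ and $0$, while $\tau$ sends $(\infty,0,1)$ to $(0,1,\infty)$.

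**2.2. Theorem ([MaMar], Theorems 2.3 and 4.7).** *The map $J\mapsto J_\infty^0$ is a bijection from the set of modular pseudo–measures onto the set of $u\in U_+$ satisfying*
$$
\sigma u\cdot u=1,\qquad \tau^2u\cdot\tau u\cdot u=1. \tag{2.1}
$$
*If $U$ is commutative, it is an isomorphism of groups.*

**Proof.** If $J$ is modular, then $u=J_\infty^0$ lies in $U_+$, and (2.1) is (1.1) for the cusps $\infty,0,1$.

Conversely, let $u\in U_+$ satisfy (2.1). Each primitive segment has the form $(g\infty,g0)$, where $g\in SL(2,\mathbf Z)$ is unique up to sign. Modularity forces the values $j_{g\infty}^{g0}:=gu$, and they are well defined because $u\in U_+$.

Applying $g$ to (2.1), we get the two–term relation for $(g\infty,g0)$ and the three–term relation of (1.1) for $(g\infty,g0,g1)$. The other orderings of this triangle follow by cyclic permutation of the factors and by inversion. All triangles arise in this way: a triangle containing $\infty$ and $0$ has third vertex $\pm1$, and $\sigma\{\infty,0,1\}=\{\infty,0,-1\}$.

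Hence $j$ is a pre–measure, and by Theorem 1.3 it has a unique extension $J$. For each $g$, the pseudo–measure $(\alpha,\beta)\mapsto g^{-1}[J_{g\alpha}^{g\beta}]$ also extends $j$, so it equals $J$. Thus $J$ is modular. In the commutative case, evaluation at $(\infty,0)$ is clearly a homomorphism. ∎

## 3. The Lévy–Mellin transform

**3.1. Notation.** Let $W$ be a left $GL^+(2,\mathbf Q)$–module and $\mu$ a modular pseudo–measure with values in $W$. All Dirichlet series below are formal. The Hecke operators are given by
$$
(T_n\mu)(\alpha,\beta)=\sum_{\delta\in\Delta,\ \det\delta=n}\delta^{-1}[\mu(\delta\alpha,\delta\beta)],
$$
where $\Delta$ is the set of integer matrices $\begin{pmatrix}a&b\\0&e\end{pmatrix}$ with $a\ge1$ and $1\le b\le e$.

For coprime $1\le c\le d$, put $\delta_{c,d}:=\begin{pmatrix}1&c\\0&d\end{pmatrix}$. Let $I_{c,d}\subset[0,1/2]$ be the interval whose ends form a primitive segment with denominators $d$ and $c+d$, in either order. It exists and is unique by 1.5: the intervals with these denominators form one orbit under $x\mapsto\pm x+n$ and have no interior point in $\frac12\mathbf Z$.

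The *Lévy–Mellin transform* of $\mu$ is the termwise integral
$$
LM_\mu(s):=\int_0^{1/2}\sum_{c,d}\frac{\chi_{I_{c,d}}(x)}{|I_{c,d}|}\;\frac{\delta_{c,d}^{-1}[\mu(\infty,c/d)]}{d^{s}}\,dx ,
$$
where $\chi_I$ is the characteristic function of $I$ and $|I|$ is its length. Finally, put
$$
Z_+(s):=\sum_{m\ge1}\frac{\operatorname{diag}(m^{-1},1)}{m^s},\qquad
Z_-(s):=\sum_{m\ge1}\frac{\operatorname{diag}(1,m^{-1})}{m^s}.
$$

**3.2. Theorem ([MaMar], Theorem 3.4).** *We have*
$$
Z_+(s)\cdot Z_-(s)\cdot LM_\mu(s)=\sum_{n\ge1}\frac{(T_n\mu)(\infty,0)}{n^s}. \tag{3.1}
$$

**Proof** (following [MaMar]). Put $t(\delta):=(\det\delta)^{-s}\,\delta^{-1}[\mu(\delta\infty,\delta0)]$. The right hand side of (3.1) is $\sum_{\delta\in\Delta}t(\delta)$. Since each $\chi_I/|I|$ has integral $1$, we have $LM_\mu(s)=\sum_{c,d}t(\delta_{c,d})$.

Extracting from each column the greatest common divisor of its entries, we see that the products $\delta_{c,d}D$ run through $\Delta$ exactly once, where $D$ ranges over diagonal matrices with positive integer diagonal entries. Since $D$ fixes $\infty$ and $0$,
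$$
t(\delta_{c,d}D)=(\det D)^{-s}D^{-1}\,t(\delta_{c,d}).
$$
Summing over $c,d,D$ and using $\sum_D(\det D)^{-s}D^{-1}=Z_+(s)Z_-(s)$, we obtain (3.1). Each coefficient involves only finitely many terms. ∎

## References

[BKR] S. Bhowmik, D. Krishna, K. Rajeevsarathy. *Presentations of congruence subgroups of $\mathrm{Sp}(2g,\mathbf Z)$.* Preprint arXiv:2612.26395.

[ChP] T. Church, A. Putman. *The codimension–one cohomology of $SL_n\mathbf Z$.* Geom. Topol., 21 (2017), 999–1032. Preprint arXiv:1507.06306.

[ChZ] Y. J. Choie, D. Zagier. *Rational period functions for $PSL(2,\mathbf Z)$.* Contemp. Math., 143 (1993), 89–108.

[HMM] J. Hilgert, D. Mayer, H. Movasati. *Transfer operators for $\Gamma_0(n)$ and the Hecke operators for the period functions of $PSL(2,\mathbf Z)$.* Math. Proc. Cambridge Philos. Soc., 139 (2005), 81–116. Preprint math/0303251.

[Hu] K. Hutchinson. *$GE_2$–rings and a graph of unimodular rows.* Preprint arXiv:2108.11241.

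[Ma1] Yu. Manin. *Parabolic points and zeta–functions of modular curves.* Math. USSR Izvestiya, 6:1 (1972), 19–64.

[Ma2] Yu. Manin. *Remarks on modular symbols for Maass wave forms.* Preprint arXiv:0803.3270.

[MaMar] Yu. Manin, M. Marcolli. *Modular shadows and the Lévy–Mellin $\infty$–adic transform.* Preprint math/0703718.

[Mü] T. Mühlenbruch. *Hecke operators on period functions for $\Gamma_0(n)$.* Preprint math/0408309.

[Wi] G. Wiese. *On modular symbols and the cohomology of Hecke triangle surfaces.* Preprint math/0511113.
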